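\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Eq}{\mathbf{E}^\omega}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle_\ell}
\newcommand{\data}{\mathrm{data}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Hydrodynamics of disordered exclusion]{Euler hydrodynamics of multidimensional exclusion processes with quenched disorder and long jumps}
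\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider asymmetric exclusion processes on $\Z^d$, $d\ge3$, whose jump rates are determined by a static i.i.d.\ environment. The jumps have finite mean and, in some cone of directions, a tail no lighter than $|z|^{-d-\alpha}$ with $\alpha<d/2$. We prove a quenched hydrodynamic limit to the entropy solution of a deterministic conservation law. It is valid after shocks form, and it has an algebraic rate for profiles of bounded variation. No symmetry, smallness of the disorder or knowledge of the invariant measures is assumed. The proof also produces a unique ergodic equilibrium at every density.
\end{abstract}

\keywords{exclusion process, quenched disorder, hydrodynamic limit, scalar conservation law, error estimate}
\subjclass[2020]{60K35, 60K37, 35L65, 82C22}
\maketitle

\section{Introduction}

\subsection{Motivation and summary of results}
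This paper concerns the exclusion process on $\{0,1\}^{\Z^d}$ with generator
\begin{equation}\label{e.gen}
\mathcal L^\omega f(\eta)=\sum_{x,y\in\Z^d}a(x,y)\,\eta(x)(1-\eta(y))\bigl(f(\eta^{x,y})-f(\eta)\bigr),
\end{equation}
where $\eta^{x,y}$ is $\eta$ with the values at $x$ and $y$ exchanged. The rates $a(x,y)$ are not symmetric. They depend on a random environment $\omega$ which is sampled once and then frozen. When space and time are both rescaled by a large factor $N$, the particle density is expected to converge to the entropy solution of
\begin{equation}\label{e.claw}
\partial_tu+\dv J(u)=0\quad\text{in }(0,\infty)\times\R^d,
\end{equation}
for a deterministic effective flux $J:[0,1]\to\R^d$.

Without disorder, this was proved in every dimension by Rezakhanlou~\cite{R} for finite-range jumps and by Sethuraman and Shahar~\cite{SS} for power-law jumps. Both proofs use the invariance of the Bernoulli measures. Disorder destroys this invariance unless $\sum_ya(x,y)=\sum_ya(y,x)$ at every site, and no formula for the equilibria takes its place. It is not even clear that each density has an ergodic equilibrium, because the system might separate into ever larger regions of high and low density. In one dimension such phase separation is expected~\cite{Krug}. Bahadoran, Guiol, Ravishankar and Saada~\cite{BGRS} nevertheless obtained the hydrodynamic limit there in great generality, using tools specific to the line. We know of no published counterpart for~\eqref{e.gen} in dimension $d>1$.

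Here we settle the problem for power-law jumps with exponent $\alpha\in(1,d/2)$. For $d\ge4$ this includes the whole stable range $1<\alpha<2$, and for $d\ge5$ it includes kernels of finite variance. The disorder may be strong, and it may act on jumps of every length and direction. The long-range part may be arbitrarily weak and confined to a narrow cone. It cannot be absent: \emph{we do not treat purely finite-range jumps, or dimension two}.

The proof rests on a comparison between two length scales. Start the process from a Bernoulli measure and run it for a time $t$. Resampling the environment at one site changes the final configuration at $O(t)$ sites. It follows that the density in a box of side $\ell$ is nearly deterministic when
\[
\ell\gg t^{2/d}.
\]
On the other hand, when two copies of the process are coupled, discrepancies of opposite sign can annihilate in a single long jump. At most times before $t$, the two copies are therefore nearly ordered in a box of side $\ell$ when
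\[
\ell\ll t^{1/\alpha}.
\]
The two conditions are compatible if $\alpha<d/2$. Two configurations which are ordered in a box and have the same density there must coincide in it. Hence copies started at times $-t$ and $-2t$ agree at time $0$, except on a set of sites whose density is a negative power of $t$. Summing over dyadic times gives an equilibrium which is a function of i.i.d.\ variables, together with quantitative ergodic properties. These are strong enough to compare the particle system directly with the entropy solution.

\subsection{Assumptions and statement of the hydrodynamic limit}
Fix $d\ge3$, constants $K,\kappa>0$, a nonempty open cone $\Gamma\subseteq\R^d\setminus\{0\}$, and exponents with
\[
1<\beta<2,\qquad \beta\le\alpha<\frac d2 .
\]
We write $\data:=(d,\alpha,\beta,K,\kappa,\Gamma)$. Let $S$ be a standard Borel space and let $\P$ be an i.i.d.\ product measure on $\Omega:=S^{\Z^d}$. The rates are
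\[
a(x,y)=a_{y-x}(\omega_x,\omega_y)\quad(x\ne y),\qquad a(x,x)=0,
\]
where each $a_z:S^2\to[0,\infty)$ is measurable. We assume that, for every $\omega\in\Omega$,
\begin{align}
a(x,x+z)&\le p(z):=K|z|^{-d-\beta}&&\text{for all }z\ne0,\label{e.upper}\\
a(x,y)+a(y,x)&\ge\kappa|x-y|^{-d-\alpha}&&\text{whenever }y-x\in\Gamma.\label{e.lower}
\end{align}
We set $p(0):=0$. Our estimates involve the positive exponents
\begin{equation}\label{e.exponents}
\delta:=\frac{d-2\alpha}{2(d+\alpha)(d+2\alpha)},\qquad
\gamma:=\frac{\min\{\delta,\beta-1\}}{4\alpha(d+4)},
\end{equation}
which we do not claim to be sharp.

A \emph{profile} is a measurable function $u_0:\R^d\to[0,1]$. Let $u_0^N(x)$ be its average over the cube $N^{-1}(x+[0,1)^d)$. We denote by $\eta^N_t$ the process~\eqref{e.gen} started from the product measure with marginal densities $u_0^N(x)$, and by $\Eq$ the expectation with $\omega$ held fixed.

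\begin{theorem}\label{t.hydro}
There is a deterministic Lipschitz function $J:[0,1]\to\R^d$ with the following property. Let $u_0$ be a profile and let $u$ be the entropy solution of~\eqref{e.claw} with initial datum $u_0$. For $\P$--almost every $\omega$, every $T\ge1$ and every $\varphi\in C_c(\R^d)$,
\begin{equation}\label{e.hydro}
\sup_{0\le t\le T}\Eq\biggl|N^{-d}\sum_{x\in\Z^d}\varphi\Bigl(\frac xN\Bigr)\eta^N_{Nt}(x)-\int_{\R^d}\varphi(X)u(t,X)\,dX\biggr|
\end{equation}
tends to zero as $N\to\infty$. If $u_0$ has finite total variation and $\varphi$ is Lipschitz, then~\eqref{e.hydro} is $O(N^{-\gamma})$.
\end{theorem}

The flux is identified by the next result. An \emph{equilibrium} is a probability measure on $\Omega\times\{0,1\}^{\Z^d}$ which has first marginal $\P$, is invariant under simultaneous shifts of both coordinates, and is stationary for the Markov process $(\omega,\eta_t)$.

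\begin{theorem}\label{t.equil}
For every $k\in[0,1]$ there is a unique shift-ergodic equilibrium $\nu_k$ with $\int\eta(0)\,d\nu_k=k$. Every equilibrium is a mixture of the $\nu_k$. The flux in Theorem~\ref{t.hydro} is
\begin{equation}\label{e.flux}
J(k)=\int j\,d\nu_k,\qquad j(\omega,\eta):=\sum_{z\in\Z^d}z\,a(0,z)\,\eta(0)(1-\eta(z)).
\end{equation}
\end{theorem}

Theorem~\ref{t.hydro} is deduced from Theorem~\ref{t.main} below, a quantitative statement of local equilibrium for general observables.

\subsection{Examples}
In each example $1<\alpha<d/2$, and we may take $\beta=\min\{\alpha,\frac32\}$.

\begin{example}[Site disorder]\label{ex.site}
Let $S=[\kappa,1]$ and
\[
a(x,x+z)=\omega_x|z|^{-d-\alpha}\,\ind_{\{z_1,\dots,z_d\ge0\}}\qquad(z\neq0).
\]
This is the totally asymmetric exclusion process of~\cite{SS} with a random speed at each site. Its flux is not trivial. Indeed, $J(k)\cdot e_1\ge\kappa\,\nu_k(\eta(0)=1,\,\eta(e_1)=0)$. If this probability vanished, shift invariance would give $\eta(0)=\eta(ne_1)$ almost surely for all $n$. That is impossible for $0<k<1$, since $\nu_k$ is constructed as a factor of an i.i.d.\ field and is thus mixing. As $J(0)=J(1)=0$, the flux is nonlinear.
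\end{example}

\begin{example}[Biased conductances]
Let $a(x,y)=c_{\{x,y\}}\,g(y-x)\,|x-y|^{-d-\alpha}$. Here the $c_{\{x,y\}}\in[\kappa,1]$ are i.i.d.\ over unordered pairs, and $g\ge0$ is bounded with $g\ge1$ on $\Gamma$. This fits our setting if each conductance is stored at the lexicographically smaller of its two endpoints. Weights which are i.i.d.\ over ordered pairs are handled in the same way.
\end{example}

\begin{example}[A weak tail]
Take any bounded nearest-neighbor rates of the form $a_{y-x}(\omega_x,\omega_y)$, possibly vanishing on some bonds, and add $\varepsilon|x-y|^{-d-\alpha}\ind_\Gamma(y-x)$. The theorems apply for every $\varepsilon>0$.
\end{example}

\subsection{Review of the literature}
Benjamini, Ferrari and Landim~\cite{BFL} derived Euler hydrodynamics for the zero-range process with site disorder on $\Z^d$, which retains explicit product equilibria. Sepp\"al\"ainen~\cite{Sep} treated totally asymmetric nearest-neighbor $K$-exclusion on $\Z$ with site disorder, by a subadditive argument. General bounded attractive systems on $\Z$ in ergodic environments are covered in~\cite{BGRS}; see also the survey~\cite{BGRSsurvey}. In that theory the equilibrium densities form a closed set, and the flux is interpolated linearly across its gaps. Simulations and mean-field calculations~\cite{SU} indicate that power-law jumps of finite mean do not prevent phase separation in $d=1$. Theorem~\ref{t.equil} rules it out under our assumptions. For reversible disordered lattice gases on the diffusive scale, see~\cite{FM,Q}.

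Several of our tools are well known. The graphical construction is due to Harris~\cite{H}, and the use of discrepancy annihilation to Liggett~\cite{L}. Microscopic entropy inequalities come from~\cite{R}, and their long-range version from~\cite{SS}. Section~\ref{s.time} uses the doubling of variables of Kru\v zkov~\cite{Kr} in the quantitative form of Kuznetsov~\cite{Ku}. Variance bounds obtained by resampling the medium are standard in quantitative homogenization~\cite{GO}. Armstrong and Cardaliaguet~\cite{AC} combined a fluctuation bound with a comparison to a restarted problem in order to obtain limits for Hamilton--Jacobi equations without subadditivity. Section~\ref{s.equil} has the same two-step structure, with the ordering estimate of Lemma~\ref{l.order} in the role of the maximum principle.

\subsection{Notation}\label{s.notation}
Constants $C$ depend only on $\data$ and, when it is present, on the time horizon $T$. We write $\tau_x$ for the shift and $\Lambda_\ell:=\{0,\dots,\ell-1\}^d$. The block average of a function $g$ on $\Z^d$ is
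\[
\av g(x):=\ell^{-d}\sum_{y\in x+\Lambda_\ell}g(y).
\]

\emph{Observables.} Put $b(z):=(1+|z|)^{1-d-\beta}$. This function is summable, and
\begin{equation}\label{e.b}
|z|p(z)\le Cb(z),\qquad\sum_zb(z)\min\{1,|z|/\ell\}\le C\ell^{1-\beta}.
\end{equation}
For a measurable function $f(\omega,\eta)$, let $\|f\|$ be the least constant such that $|f|\le\|f\|$ and
\[
|f(\omega,\eta)-f(\omega',\eta')|\le\|f\|\sum_zb(z)\ind_{\{(\omega_z,\eta(z))\ne(\omega'_z,\eta'(z))\}} .
\]
We call $f$ an \emph{observable} if $\|f\|<\infty$, and we write $f[\eta](x):=f(\tau_x\omega,\tau_x\eta)$. Bounded local functions are observables, and so are the components of $j$, with norm at most $C$. For $g:\Z^d\to[0,1]$ we have $|\av g(x+z)-\av g(x)|\le C\min\{1,|z|/\ell\}$, and hence
\begin{equation}\label{e.block}
\sum_zb(z)\av g(x+z)\le C\bigl(\av g(x)+\ell^{1-\beta}\bigr).
\end{equation}
In particular, for any configurations $\eta$ and $\xi$,
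\begin{equation}\label{e.flip}
\bigl|\av{f[\eta]}-\av{f[\xi]}\bigr|\le C\|f\|\bigl(\av{|\eta-\xi|}+\ell^{1-\beta}\bigr).
\end{equation}

\emph{The coupling.} All processes are built on one probability space. Attach to each site $x$ a uniform variable $U_x\in[0,1]$ and a Poisson process $\Pi_x$ on $\R\times\Z^d\times[0,1]$ with intensity $dt\otimes p(z)\otimes dr$. These objects are independent of each other and of $\omega$. A point $(t,z,r)\in\Pi_x$ is an \emph{arrow} from $x$ to $x+z$ at time $t$. It is \emph{open} if $rp(z)<a(x,x+z)$. At an open arrow, a particle at $x$ moves to $x+z$ if that site is empty. This defines an order-preserving flow $\Phi_{s,t}$, $s\le t$; see Appendix~\ref{s.app}. We set
\[
\eta^N_t:=\Phi_{0,t}\bigl(\ind_{\{U_\cdot\le u_0^N(\cdot)\}}\bigr),\qquad
\pi^k_{s,t}:=\Phi_{s,t}\bigl(\ind_{\{U_\cdot\le k\}}\bigr),\qquad\pi^k_t:=\pi^k_{0,t}.
\]
The symbol $\E$ denotes expectation over all the randomness.

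\emph{Entropy solutions.} For Lipschitz $J$ let $Q(u,k):=\sgn(u-k)(J(u)-J(k))$, with $\sgn0=0$. We use the following classical facts~\cite{Kr,HR}. For each profile $u_0$ there is a unique $[0,1]$-valued $u\in C([0,\infty);L^1_{\rm loc})$ with $u(0,\cdot)=u_0$ such that
\begin{equation}\label{e.entropy}
\partial_t|u-k|+\dv Q(u,k)\le0\quad\text{in distributions, for all }k\in[0,1].
\end{equation}
Two such solutions satisfy $\partial_t|u-u'|+\dv Q(u,u')\le0$. If the total variation satisfies $\TV(u_0)\le V$, then
\begin{equation}\label{e.bv}
\|u(s,\cdot+Y)-u(t,\cdot)\|_{L^1(\R^d)}\le CV(|s-t|+|Y|),
\end{equation}
where $C$ depends on $d$ and the Lipschitz constant of $J$. Errors will be measured with the integrable weight
\[
w(X):=(1+|X|^2)^{-(d+\beta-1)/2}.
\]
Since $|\nabla w|\le Cw$, the inequality for two solutions and Gronwall's lemma give
\begin{equation}\label{e.pdestab}
\int w\,|u(t,\cdot)-u'(t,\cdot)|\le C\int w\,|u_0-u_0'|\qquad(0\le t\le T).
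\end{equation}

\subsection{Outline}
Section~\ref{s.overview} reduces Theorem~\ref{t.hydro} to four propositions. The variance bound is proved in Section~\ref{s.fluct}, and the equilibria are constructed in Section~\ref{s.equil}. In Section~\ref{s.local} we replace block averages by functions of the block density and finish the proof of Theorem~\ref{t.equil}. Section~\ref{s.time} contains the comparison with the entropy solution. Appendix~\ref{s.app} collects the basic properties of the coupling.

\section{Overview of the proof of Theorem~\ref{t.hydro}}\label{s.overview}

\subsection{The main estimate}
Let $\nu_k$ be the measures constructed in Proposition~\ref{p.equil} below. For an observable $f$ put $\bar f(k):=\int f\,d\nu_k$, and define $J:=\bar j$, as in~\eqref{e.flux}. Whenever the scaling parameter $N$ is present, the block size is
\begin{equation}\label{e.ell}
\ell:=\bigl\lceil N^{1/(2\alpha)}\bigr\rceil .
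\end{equation}
Given a profile $u_0$ with entropy solution $u$, the quenched error in local equilibrium is
\[
\Err_N(\omega,t):=\Eq\int_{\R^d}w(X)\,\Bigl|\av{f[\eta^N_{Nt}]}(\lfloor NX\rfloor)-\bar f(u(t,X))\Bigr|\,dX .
\]

\begin{theorem}\label{t.main}
Let $T,V\ge1$, $\|f\|\le1$ and $\TV(u_0)\le V$. There is $C(\data,T)$ such that, for every $N\ge1$, with $\P$--probability at least $1-C\exp(-N^{1/2}/C)$,
\begin{equation}\label{e.main}
\Err_N(\omega,t)\le CVN^{-\gamma}+C(1+Nt)^{-\delta}\qquad\text{for all }t\in[0,T].
\end{equation}
For $f(\omega,\eta)=\eta(0)$ the last term can be omitted.
\end{theorem}

The last term describes an initial layer, which is present because product measures are not local equilibria.

\subsection{Ingredients of the proof}
The first ingredient gives concentration on scales larger than $t^{2/d}$.

\begin{proposition}\label{p.fluct}
For every observable $f$ and all $k\in[0,1]$, $t\ge0$ and $\ell\ge1$,
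\[
\Var\bigl(\av{f[\pi^k_t]}(0)\bigr)\le C\|f\|^2(1+t)^2\ell^{-d}.
\]
\end{proposition}

The second is the central step, and the only place where $\alpha<d/2$ is used.

\begin{proposition}\label{p.equil}
For each $k\in[0,1]$ there is a configuration $\xi^k_0$, which is a shift-equivariant function of $\omega$, $U$ and the arrows before time $0$, with the following properties. Write $\xi^k_t:=\Phi_{0,t}\xi^k_0$, and let $\|f\|\le1$.
\begin{enumerate}
\item[(i)] The law $\nu_k$ of $(\omega,\xi^k_0)$ is a shift-ergodic equilibrium of density $k$, and
\[
\E|\pi^k_t(0)-\xi^k_t(0)|\le C(1+t)^{-\delta}\qquad(t\ge0).
\]
\item[(ii)] $|\bar f(k)-\bar f(k')|\le C|k-k'|$. In particular, $J$ is Lipschitz.
\item[(iii)] For all $t\ge0$, $\ell\ge1$ and $x\in\Z^d$,
\begin{align}
\E\bigl|\av{f[\xi^k_t]}(x)-\bar f(k)\bigr|&\le C\ell^{-\delta},\label{e.xiblock}\\
\E\bigl|\av{f[\pi^k_t]}(x)-\bar f(k)\bigr|&\le C\ell^{-\delta}+C(1+t)^{-\delta}.\label{e.piblock}
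\end{align}
For $f=\eta(0)$ the last term in~\eqref{e.piblock} can be omitted.
\end{enumerate}
\end{proposition}

The third says that, near the macroscopic point $(t,X)$, the process agrees at most sites with the process of constant density $u(t,X)$. Set
\[
D_N(t,X,k):=\E\bigl|\eta^N_{Nt}(\lfloor NX\rfloor)-\pi^k_{Nt}(\lfloor NX\rfloor)\bigr| .
\]
The variable $\pi^k_t(x)$ is nondecreasing in $k$ and has mean $k$ (see Lemma~\ref{l.identity}). Therefore
\begin{equation}\label{e.Dlip}
|D_N(t,X,k)-D_N(t,X,k')|\le|k-k'| .
\end{equation}

\begin{proposition}\label{p.compare}
If $T,V\ge1$ and $\TV(u_0)\le V$, then for $t\in[0,T]$,
\[
H_N(t):=\int_{\R^d}w(X)D_N(t,X,u(t,X))\,dX\le CVN^{-\gamma}.
\]
\end{proposition}

The last ingredient converts annealed bounds into quenched ones. It is proved in Appendix~\ref{s.app}.

\begin{proposition}\label{p.stab}
Let $\|f\|\le1$, $\omega\in\Omega$ and $s,t\in[0,T]$.
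\begin{enumerate}
\item[(i)] Changing $\omega$ at a single site $y$ changes $\Err_N(\omega,t)$ by at most $CN^{1-d}w(y/N)$.
\item[(ii)] Replacing $u_0$ by another profile $u_0'$ changes it by at most $C\int w|u_0-u_0'|$.
\item[(iii)] If $\TV(u_0)\le V$, then $|\Err_N(\omega,t)-\Err_N(\omega,s)|\le C(N+V)|t-s|$.
\end{enumerate}
\end{proposition}

\subsection{Proof of Theorems~\ref{t.hydro} and~\ref{t.main}}

\begin{proof}[Proof of Theorem~\ref{t.main}]
\emph{Step 1. The mean.} Fix $(t,X)$ and take $k=u(t,X)$. By~\eqref{e.flip} and~\eqref{e.piblock},
\begin{multline*}
\E\bigl|\av{f[\eta^N_{Nt}]}(\lfloor NX\rfloor)-\bar f(k)\bigr|\\
\le C\ell^{-d}\sum_{z\in\Lambda_\ell}D_N\Bigl(t,X+\frac zN,k\Bigr)+C\bigl(\ell^{1-\beta}+\ell^{-\delta}+(1+Nt)^{-\delta}\bigr).
\end{multline*}
Use~\eqref{e.Dlip} to replace $k$ by $u(t,X+z/N)$ in each summand, and integrate against $w$. By~\eqref{e.bv} and the bound $w(X)\le Cw(X+z/N)$, the sum contributes at most $CH_N(t)+CV\ell/N$. Since $\ell^{1-\beta}+\ell^{-\delta}+\ell/N\le CN^{-\gamma}$, Proposition~\ref{p.compare} shows that $\E\,\Err_N(\cdot,t)$ is bounded by the right side of~\eqref{e.main}. The term $(1+Nt)^{-\delta}$ does not appear when $f=\eta(0)$.

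\emph{Step 2. Concentration.} The bounded differences inequality~\cite{McD} concerns a function of independent variables whose oscillation in the $y$th variable is at most $c_y$. It states that the function exceeds its mean by $\lambda$ with probability at most $\exp(-2\lambda^2/\sum_yc_y^2)$. It extends to countably many variables by martingale convergence. By Proposition~\ref{p.stab}(i), here $\sum_yc_y^2\le CN^{2-d}\le C/N$. Thus
\[
\P\bigl[\Err_N(\cdot,t)>\E\,\Err_N(\cdot,t)+N^{-1/4}\bigr]\le\exp(-N^{1/2}/C).
\]
Take a union bound over $t\in TN^{-2}\{0,\dots,N^2\}$. By Proposition~\ref{p.stab}(iii), moving any $t$ up to the next grid point costs at most $CV/N$. Since $\gamma<\frac14$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.hydro}]
Take $f=\eta(0)$, so that $\bar f(k)=k$. If $\TV(u_0)<\infty$, then Theorem~\ref{t.main} and the Borel--Cantelli lemma give $\sup_{t\le T}\Err_N(\omega,t)=O(N^{-\gamma})$ almost surely, for all integers $T$ at once. A general profile is the limit in $L^1(w\,dX)$ of a sequence of profiles of finite variation. For such a profile, Proposition~\ref{p.stab}(ii) therefore gives $\sup_{t\le T}\Err_N(\omega,t)\to0$ almost surely.

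Finally, for any configuration $\eta$,
\[
\biggl|N^{-d}\sum_x\varphi\Bigl(\frac xN\Bigr)\eta(x)-\int\varphi(X)\av\eta(\lfloor NX\rfloor)\,dX\biggr|
\le C_\varphi\sup_{|X-Y|\le C\ell/N}|\varphi(X)-\varphi(Y)| .
\]
Since $|\varphi|\le C_\varphi w$, both assertions follow.
\end{proof}

\section{The variance estimate}\label{s.fluct}

We have no information on where a perturbation of the environment travels. We only need its total size, because shift invariance determines how much of it reaches a given box on average.

\begin{proof}[Proof of Proposition~\ref{p.fluct}]
The field $F(y):=f[\pi^k_t](y)$ is a shift-equivariant function of the i.i.d.\ variables $Z_x:=(\omega_x,U_x,\Pi_x)$. Let $(Z'_x)$ be an independent copy of this family, and let $F^x$ be the field obtained when the single variable $Z_x$ is replaced by $Z'_x$. Put
\[
\Delta(x,y):=|F(y)-F^x(y)|,\qquad M_x:=\sum_y\Delta(x,y).
\]

Let $A_x$ be the number of arrows, original or resampled, which have an endpoint at $x$ and a time in $(0,t]$. This is a Poisson variable of mean $3t\sum_zp(z)$. The two systems initially differ at no more than one site. Each arrow counted by $A_x$ adds at most two discrepancies. Every other arrow is open in both systems or in neither, so it does not increase the number of discrepancies. Thus at time $t$ the configurations differ at no more than $1+2A_x$ sites. By the definition of $\|f\|$,
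\[
M_x\le C\|f\|(1+A_x),\qquad\text{and so}\qquad\E M_0^2\le C\|f\|^2(1+t)^2 .
\]

The Efron--Stein inequality~\cite{ES,St} bounds the variance of a square-integrable function of independent variables by half the sum of its mean squared changes under resampling of one variable. Together with the shift invariance of $(Z,Z')$, it gives
\begin{align*}
\Var\Bigl(\sum_{y\in\Lambda_\ell}F(y)\Bigr)
&\le\sum_x\E\Bigl(\sum_{y\in\Lambda_\ell}\Delta(x,y)\Bigr)^2
\le\sum_{y\in\Lambda_\ell}\sum_x\E\bigl[M_x\Delta(x,y)\bigr]\\
&=\sum_{y\in\Lambda_\ell}\sum_x\E\bigl[M_0\Delta(0,y-x)\bigr]=\ell^d\,\E M_0^2 .
\end{align*}
Divide by $\ell^{2d}$.
\end{proof}

\section{Convergence to equilibrium}\label{s.equil}

\subsection{Ordering in large boxes}
Given two configurations $\eta$ and $\xi$, write $\zeta:=\eta-\xi$, with positive and negative parts $\zeta^\pm$, and define
\begin{align*}
R(x)&:=\sum_y\bigl(a(x,y)+a(y,x)\bigr)\ind_{\{\zeta(x)\zeta(y)=-1\}},\\
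G(x,y)&:=a(x,y)\sgn\bigl(\zeta(x)+\zeta(y)\bigr)\bigl[\eta(x)(1-\eta(y))-\xi(x)(1-\xi(y))\bigr],\\
\mu(x)&:=\min\bigl\{\av{\zeta^+}(x),\av{\zeta^-}(x)\bigr\}.
\end{align*}
Here $R$ is the rate at which discrepancies annihilate, $G$ is their current, and $\mu$ measures the failure of ordering in a block. Note that
\begin{equation}\label{e.split}
\av{|\zeta|}=|\av\zeta|+2\mu .
\end{equation}

We call $\eta_t=\Phi_{s,t}\eta_s$ and $\xi_t=\Phi_{s,t}\xi_s$, $t\ge s$, a \emph{coupled pair} if $(\omega,\eta_s,\xi_s)$ is independent of the arrows after time $s$. The pair is \emph{homogeneous} if, in addition, the law of $(\omega,\eta_s,\xi_s)$ is shift invariant. By Lemma~\ref{l.identity}, a homogeneous pair satisfies
\begin{equation}\label{e.dissip}
\E|\zeta_t(0)|+\int_s^t\E R_r(0)\,dr=\E|\zeta_s(0)|\le1 .
\end{equation}

The next lemma is deterministic, and it is our only use of~\eqref{e.lower}. Since $\Gamma$ is an open cone, we can fix $v\in\Z^d$ with $v+[-1,1]^d\subseteq\Gamma$.

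\begin{lemma}\label{l.order}
For all integers $\ell,m\ge1$ and $x\in\Z^d$, with $x_i:=x+i\ell v$,
\[
\frac1m\sum_{i=0}^{m-1}\mu(x_i)\le m^{-1/2}\biggl(1+Cm^{d+\alpha}\ell^\alpha\cdot\frac1m\sum_{i=0}^{m-1}\av R(x_i)\biggr).
\]
\end{lemma}

\begin{proof}
The boxes $B_i:=x_i+\Lambda_\ell$ are disjoint. If $y\in B_i$ and $y'\in B_{i'}$ with $i<i'$, then
\[
y'-y\in(i'-i)\ell\,\bigl(v+[-1,1]^d\bigr)\subseteq\Gamma\qquad\text{and}\qquad|y'-y|\le Cm\ell .
\]
Hence $a(y,y')+a(y',y)\ge C^{-1}(m\ell)^{-d-\alpha}$ whenever $y$ and $y'$ lie in different boxes. For each $i$ it follows that
\[
\sum_{i'\ne i}\mu(x_i)\mu(x_{i'})\le\ell^{-2d}\sum_{y\in B_i}\sum_{i'\ne i}\sum_{y'\in B_{i'}}\zeta^+(y)\zeta^-(y')\le Cm^{d+\alpha}\ell^\alpha\av R(x_i).
\]
Sum over $i$ and add the diagonal terms, each of which is at most $1$:
\[
\Bigl(\sum_i\mu(x_i)\Bigr)^2\le m+Cm^{d+\alpha}\ell^\alpha\sum_i\av R(x_i).
\]
Now divide by $m^2$ and use $\sqrt{1+r}\le1+r$ for $r\ge0$.
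\end{proof}

For a homogeneous pair, taking expectations gives
\begin{equation}\label{e.orderhom}
\E\mu_t(0)\le m^{-1/2}\bigl(1+Cm^{d+\alpha}\ell^\alpha\,\E R_t(0)\bigr).
\end{equation}

\subsection{Construction of the equilibria}

\begin{lemma}\label{l.cauchy}
For $k\in[0,1]$ and $1\le t\le t'$,
\[
\E\bigl|\pi^k_{-t,0}(0)-\pi^k_{-t',0}(0)\bigr|\le Ct^{-\delta}.
\]
\end{lemma}

\begin{proof}
It suffices to treat $t'\le2t$, since the general case follows by summing a geometric series. The processes $\pi^k_{-t,r}$ and $\pi^k_{-t',r}$, $r\ge-t$, form a homogeneous pair. Let $\zeta_r$ be their difference. By~\eqref{e.dissip}, there is a deterministic $r\in[-t,0]$ with $\E R_r(0)\le1/t$. Put
\[
\theta:=\frac{d-2\alpha}{d+2\alpha}>0,\qquad\ell:=\bigl\lceil t^{4/(d+2\alpha)}\bigr\rceil,\qquad m:=\bigl\lceil t^{\theta/(d+\alpha)}\bigr\rceil .
\]
With these choices,
\[
t\ell^{-d/2}\le t^{-\theta},\qquad\ell^\alpha/t\le Ct^{-\theta},\qquad m^{d+\alpha}\le Ct^\theta,\qquad m^{-1/2}\le t^{-\delta}.
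\]
Thus~\eqref{e.orderhom} gives $\E\mu_r(0)\le Ct^{-\delta}$.

At time $r$, both processes have mean density $k$ and have run for a time at most $2t$. By Proposition~\ref{p.fluct} and the invariance of the arrows under time shifts,
\[
\E|\av{\zeta_r}(0)|\le Ct\ell^{-d/2}\le Ct^{-\theta}.
\]
Since $\theta\ge\delta$, we conclude from~\eqref{e.dissip} and~\eqref{e.split} that
\[
\E|\zeta_0(0)|\le\E|\zeta_r(0)|=\E|\av{\zeta_r}(0)|+2\E\mu_r(0)\le Ct^{-\delta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.equil}]
\emph{Step 1. Proof of (i).} By Lemma~\ref{l.cauchy} and the Borel--Cantelli lemma, the limit
\[
\xi^k_0(x):=\lim_{n\to\infty}\pi^k_{-2^n,0}(x)
\]
exists almost surely for every $x$, and
\begin{equation}\label{e.past}
\E|\pi^k_{-t,0}(x)-\xi^k_0(x)|\le C(1+t)^{-\delta}\qquad(t\ge0).
\end{equation}
In particular $\E\xi^k_0(x)=k$. The pair $(\omega,\xi^k_0)$ is a shift-equivariant function of the i.i.d.\ field $(Z_x)$. Its law is therefore shift invariant and mixing, hence ergodic.

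Fix $t\ge0$. By~\eqref{e.dissip} and~\eqref{e.past}, $\pi^k_{-s,t}=\Phi_{0,t}\pi^k_{-s,0}$ converges to $\xi^k_t$ in $L^1$ at each site as $s\to\infty$. By time-shift invariance, $(\omega,\pi^k_{0,t},\pi^k_{-s,t})$ has the same law as $(\omega,\pi^k_{-t,0},\pi^k_{-s-t,0})$. In the limit,
\[
(\omega,\pi^k_t,\xi^k_t)\quad\text{has the same law as}\quad(\omega,\pi^k_{-t,0},\xi^k_0).
\]
This proves that $\nu_k$ is stationary and, with~\eqref{e.past}, the estimate in (i).

\emph{Step 2. Proof of (ii).} If $k\le k'$, then $\xi^k_0\le\xi^{k'}_0$ almost surely, because the flow preserves order. Hence $\E|\xi^k_0(x)-\xi^{k'}_0(x)|=k'-k$, and so $|\bar f(k)-\bar f(k')|\le(k'-k)\sum_zb(z)$.

\emph{Step 3. Proof of (iii).} By (i), for every $s\ge0$,
\begin{equation}\label{e.fclose}
\E\bigl|f[\pi^k_s](x)-f[\xi^k_s](x)\bigr|\le C(1+s)^{-\delta}.
\end{equation}
In particular, the mean of $f[\pi^k_s](x)$ is within $C(1+s)^{-\delta}$ of $\bar f(k)$. Proposition~\ref{p.fluct} then gives
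\[
\E\bigl|\av{f[\xi^k_s]}(x)-\bar f(k)\bigr|\le C(1+s)^{-\delta}+C(1+s)\ell^{-d/2}.
\]
The left side does not depend on $s$. Taking $s=\ell$ proves~\eqref{e.xiblock}, since $d\ge3$ and $\delta<\frac12$. Combining~\eqref{e.xiblock} with~\eqref{e.fclose} proves~\eqref{e.piblock}. If $t\ge\ell$, the last term of~\eqref{e.piblock} is absorbed by the first. If $t\le\ell$ and $f=\eta(0)$, then Proposition~\ref{p.fluct} directly gives $\E|\av{\pi^k_t}(x)-k|\le C\ell^{1-d/2}\le C\ell^{-\delta}$.
\end{proof}

\section{Local equilibrium}\label{s.local}

\subsection{Replacement of block averages}
Suppose that, in some block, a configuration is nearly ordered with a typical sample of each density. Then it is close to one of these samples, and its block averages are determined by its density. The following deterministic lemma makes this precise.

Fix $\omega$, a block size $\ell$, a configuration $\eta$, a family of configurations $(\sigma^k)_{k\in[0,1]}$, and a scalar or vector observable $f$ with $\|f\|\le C$. Let $\zeta^k$, $\mu^k$ and $G^k$ be the quantities associated with the pair $(\eta,\sigma^k)$. Define the following functions on $\Z^d$:
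\begin{gather*}
\rho:=\av\eta,\qquad q^k(x):=\sum_zz\,G^k(x,x+z),\\
e^k:=\mu^k+|\av{\sigma^k}-k|+|\av{f[\sigma^k]}-\bar f(k)|+\ell^{1-\beta},\qquad
e_n^*:=\frac1n+\sum_{i=0}^ne^{i/n}.
\end{gather*}

\begin{lemma}\label{l.replace}
For all $k\in[0,1]$ and integers $n\ge1$, at every site,
\begin{align}
\bigl|\av{|\zeta^k|}-|\rho-k|\bigr|&\le2e^k,\label{e.rep1}\\
\bigl|\av{f[\eta]}-\bar f(\rho)\bigr|&\le Ce_n^*.\label{e.rep2}
\end{align}
If $f=j$, then also
\begin{equation}\label{e.rep3}
\bigl|\av{q^k}-Q(\rho,k)\bigr|\le C(e^k+e_n^*).
\end{equation}
\end{lemma}

\begin{proof}
The bound~\eqref{e.rep1} follows from~\eqref{e.split}. For any $k'$, we obtain from~\eqref{e.flip}, \eqref{e.rep1} and Proposition~\ref{p.equil}(ii) that
\[
|\av{f[\eta]}-\bar f(\rho)|\le C\av{|\zeta^{k'}|}+Ce^{k'}+|\bar f(k')-\bar f(\rho)|\le C\bigl(|\rho-k'|+e^{k'}\bigr).
\]
Choosing $k'=i/n$ within $1/n$ of $\rho$ gives~\eqref{e.rep2}.

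For~\eqref{e.rep3}, suppose that $\av{\zeta^k}\ge0$ at the site in question, so that $\mu^k=\av{(\zeta^k)^-}$ there. The other case is the same with the signs reversed. If $\zeta^k(y)\ge0$ and $\zeta^k(y+z)\ge0$, the sign factor in $G^k(y,y+z)$ can be replaced by $1$, because the bracket vanishes when both values are zero. Hence, for every $y$,
\[
\bigl|q^k(y)-j[\eta](y)+j[\sigma^k](y)\bigr|\le2\sum_z|z|p(z)\bigl((\zeta^k)^-(y)+(\zeta^k)^-(y+z)\bigr).
\]
By~\eqref{e.b} and~\eqref{e.block}, the block average of the right side is at most $C(\mu^k+\ell^{1-\beta})$. Using~\eqref{e.rep2} and the definition of $e^k$, we get
\[
\bigl|\av{q^k}-(J(\rho)-J(k))\bigr|\le C(e^k+e_n^*).
\]
If $\rho\ge k$, this is~\eqref{e.rep3}. If $\rho<k$, then $\av{\sigma^k}\le\rho<k$, so $|\rho-k|\le e^k$. In that case $J(\rho)-J(k)$ and $Q(\rho,k)$ are both bounded by $Ce^k$, and~\eqref{e.rep3} follows again.
\end{proof}

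\subsection{Classification of the equilibria}

\begin{proof}[Proof of Theorem~\ref{t.equil}]
Existence is contained in Proposition~\ref{p.equil}, and~\eqref{e.flux} is our definition of $J$. Let $\nu$ be any equilibrium. Sample $(\omega,\eta_0)$ from $\nu$, independently of $U$ and of the arrows, and set $\eta_t=\Phi_{0,t}\eta_0$. For each $k$ the pair $(\eta_t,\xi^k_t)$ is homogeneous. By~\eqref{e.dissip} and~\eqref{e.orderhom}, for fixed $\ell$,
\[
\limsup_{s\to\infty}\frac1s\int_0^s\E\mu^k_t(0)\,dt\le m^{-1/2}\qquad\text{for every }m,
\]
so this upper limit is zero. Let $\|f\|\le1$. Apply~\eqref{e.rep2} with $\eta=\eta_t$ and $\sigma^k=\xi^k_t$, take expectations, and average over $t\in[0,s]$ with $s\to\infty$. By the stationarity of $\nu$ and~\eqref{e.xiblock},
\[
\int\bigl|\av{f[\eta]}(0)-\bar f(\av\eta(0))\bigr|\,d\nu\le\frac Cn+Cn\bigl(\ell^{-\delta}+\ell^{1-\beta}\bigr).
\]
Hence the left side tends to zero as $\ell\to\infty$. Let $\lambda$ be a weak limit point of the laws of $\av\eta(0)$ under $\nu$. Since $\nu$ is shift invariant and $\bar f$ is continuous, $\int f\,d\nu=\int\bar f\,d\lambda$ for every observable $f$. Bounded local functions determine a measure, so $\nu=\int\nu_k\,\lambda(dk)$.

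Under $\nu_k$, the averages $\av\eta(0)$ converge in probability to $k$. If $\nu$ is ergodic with density $k_0$, they converge to $k_0$ under $\nu$. This forces $\lambda$ to be the point mass at $k_0$, which proves uniqueness.
\end{proof}

\section{The time-dependent problem}\label{s.time}

In this section $\ell$ is given by~\eqref{e.ell}. We use the notation of Lemma~\ref{l.replace} with $\eta=\eta^N_t$, $\sigma^k=\pi^k_t$ and $f=j$, adding a subscript for the time. Set
\[
\gamma_0:=(d+4)\gamma=\frac{\min\{\delta,\beta-1\}}{4\alpha},\qquad\rho_N(t,X):=\av{\eta^N_{Nt}}(\lfloor NX\rfloor).
\]

\subsection{An approximate entropy inequality}
We first show that the errors in Lemma~\ref{l.replace} are small on average.

\begin{lemma}\label{l.errors}
For all $k\in[0,1]$ and $Y\in\R^d$,
\[
N^{-d-1}\int_0^{TN}\sum_{|x-NY|\le N}\E e^k_t(x)\,dt\le CN^{-2\gamma_0}.
\]
\end{lemma}

\begin{proof}
By~\eqref{e.piblock}, the terms of $e^k$ other than $\mu^k$ contribute at most $C(\ell^{-\delta}+N^{-\delta}+\ell^{1-\beta})\le CN^{-2\gamma_0}$.

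To treat $\mu^k$, take $m:=\lceil N^{1/(2(d+\alpha))}\rceil$. Then $m^{d+\alpha}\ell^\alpha\le CN$ and $m\ell\le CN$. Sum Lemma~\ref{l.order} over $|x-NY|\le N+m\ell|v|$. Each site within distance $N$ of $NY$ appears on the left with total weight one. Thus, for some $A(\data)\ge1$,
\begin{equation}\label{e.musum}
\sum_{|x-NY|\le N}\mu^k_t(x)\le Cm^{-1/2}\Bigl(N^d+N\sum_{|x-NY|\le AN}R_t(x)\Bigr),
\end{equation}
where $R_t$ is associated with $(\eta^N_t,\pi^k_t)$. Let $\psi:\Z^d\to[0,1]$ be a $1/N$-Lipschitz function which equals $1$ for $|x-NY|\le AN$ and $0$ for $|x-NY|\ge(A+1)N$. Then $\sum_x|\psi(x+z)-\psi(x)|\le CN^{d-1}|z|$. Since $|G(x,x+z)|\le p(z)$, Lemma~\ref{l.identity} gives
\[
\int_0^{TN}\sum_x\psi(x)\E R_t(x)\,dt\le\sum_x\psi(x)+CTN^d\sum_z|z|p(z)\le CN^d .
\]
By~\eqref{e.musum}, the contribution of $\mu^k$ is therefore at most $Cm^{-1/2}\le CN^{-1/(4(d+\alpha))}$. This suffices, because $2\gamma_0\le\delta/2\le1/(4(d+\alpha))$.
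\end{proof}

\begin{lemma}\label{l.entropy}
Let $k\in[0,1]$ and $t_1\in[0,T]$. Let $\psi\in C^2([0,T]\times\R^d)$ be nonnegative and vanish for $X$ outside some ball of radius one. Then
\begin{multline*}
\biggl[\int D_N(t,X,k)\psi(t,X)\,dX\biggr]_{t=0}^{t=t_1}\\
\le\E\int_0^{t_1}\!\!\int\Bigl(|\rho_N-k|\,\partial_t\psi+Q(\rho_N,k)\cdot\nabla\psi\Bigr)dX\,dt+C\|\psi\|_{C^2}N^{-\gamma_0}.
\end{multline*}
\end{lemma}

\begin{proof}
We may assume $\|\psi\|_{C^2}=1$. For each $z$, the quantity
\[
\Bigl|\psi\Bigl(t,\frac{x+z}N\Bigr)-\psi\Bigl(t,\frac xN\Bigr)-\frac zN\cdot\nabla\psi\Bigl(t,\frac xN\Bigr)\Bigr|
\]
vanishes for all but $CN^d$ sites $x$, and it is at most $C\frac{|z|}N\min\{1,\frac{|z|}N\}$. By~\eqref{e.b}, its sum over $x$ and $z$ against $p(z)$ is at most $CN^{d-\beta}$. Apply Lemma~\ref{l.identity} with time accelerated by $N$, and drop the annihilation term, which is nonpositive. With $\psi$ and its derivatives evaluated at $(t,x/N)$, we obtain
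\begin{multline*}
\Bigl[N^{-d}\sum_x\psi\,\E|\zeta^k_{Nt}(x)|\Bigr]_{t=0}^{t=t_1}\\
\le N^{-d}\,\E\int_0^{t_1}\sum_x\Bigl(|\zeta^k_{Nt}(x)|\,\partial_t\psi+q^k_{Nt}(x)\cdot\nabla\psi\Bigr)dt+CN^{1-\beta}.
\end{multline*}

The fields $|\zeta^k|$ and $q^k$ are bounded, while $\partial_t\psi$ and $\nabla\psi$ are Lipschitz. By shifting the summation index, we can thus replace both fields on the right by their block averages, at a cost of $C\ell/N$. Next use~\eqref{e.rep1} and~\eqref{e.rep3} to replace these averages by $|\rho-k|$ and $Q(\rho,k)$. By Lemma~\ref{l.errors}, this costs $C(n^{-1}+nN^{-2\gamma_0})$, which is at most $CN^{-\gamma_0}$ for $n=\lceil N^{\gamma_0}\rceil$. Finally, passing from sums to integrals costs $C/N$. Since $N^{1-\beta}+\ell/N\le CN^{-\gamma_0}$, the lemma follows.
\end{proof}

\subsection{Comparison with the entropy solution}
The function $u$ is deterministic, so its values can be used as the constants $k$ in Lemma~\ref{l.entropy}. This is why an inequality in expectation is enough.

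\begin{proof}[Proof of Proposition~\ref{p.compare}]
\emph{Step 1. The test function.} Let $\chi\in C_c^\infty((0,1)\times\{|Y|<1\})$ be nonnegative with integral one. For $h\in(0,1]$ put $\chi_h(s,Y):=h^{-d-1}\chi(s/h,Y/h)$. Let $L$ be the product of $\sup|\nabla w|/w$ and the Lipschitz constant of $J$. Define
\begin{gather*}
\Psi(t,X,s,Y):=e^{-Lt}\,w(Y)\,\chi_h(s-t,Y-X),\\
I(t):=\iiint D_N(t,X,u(s,Y))\,\Psi(t,X,s,Y)\,dX\,ds\,dY .
\end{gather*}
We have $w\le1$ and $D_N\le1$, and $|w(Y)-w(X)|\le Chw(X)$ for $|X-Y|\le h$. Together with~\eqref{e.Dlip} and~\eqref{e.bv}, these bounds give
\begin{equation}\label{e.IH}
|I(t)-e^{-Lt}H_N(t)|\le CVh\qquad(0\le t\le T).
\end{equation}

\emph{Step 2. Doubling the variables.} Fix $t_1\in[0,T]$. For each $(s,Y)\in(0,T+1)\times\R^d$, the function $\Psi(\cdot,\cdot,s,Y)$ is admissible in Lemma~\ref{l.entropy}, and its $C^2$ norm is at most $Cw(Y)h^{-d-3}$. Apply that lemma with $k=u(s,Y)$ and integrate in $(s,Y)$. Writing $\rho_N=\rho_N(t,X)$ and $u=u(s,Y)$, we get
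\[
I(t_1)-I(0)\le\E\int\Bigl(|\rho_N-u|\,\partial_t\Psi+Q(\rho_N,u)\cdot\nabla_X\Psi\Bigr)+Ch^{-d-3}N^{-\gamma_0}.
\]
Here the integral is over all four variables, with $t\in[0,t_1]$.

For fixed $(t,X)$, the function $\Psi(t,X,\cdot,\cdot)$ is smooth, nonnegative and compactly supported in $(0,T+1)\times\R^d$. We can therefore use it in~\eqref{e.entropy}, realization by realization, with the constant $k=\rho_N(t,X)$. Since $Q$ is symmetric, this yields
\[
0\le\E\int\Bigl(|\rho_N-u|\,\partial_s\Psi+Q(\rho_N,u)\cdot\nabla_Y\Psi\Bigr).
\]
Add the two inequalities. We have $(\partial_t+\partial_s)\Psi=-L\Psi$ and $(\nabla_X+\nabla_Y)\Psi=\Psi\,\nabla w(Y)/w(Y)$. By the choice of $L$, the sum of the two integrands is nonpositive. Hence
\begin{equation}\label{e.Idiff}
I(t_1)\le I(0)+Ch^{-d-3}N^{-\gamma_0}.
\end{equation}

\emph{Step 3. Conclusion.} The configurations $\eta^N_0$ and $\pi^k_0$ are built from the same variables $U_x$, so $D_N(0,X,k)=|u_0^N(\lfloor NX\rfloor)-k|$. By the Poincar\'e inequality on each cube of side $1/N$, it follows that $H_N(0)\le CV/N$. Combining this with~\eqref{e.IH} and~\eqref{e.Idiff},
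\[
H_N(t_1)\le C\bigl(V/N+Vh+h^{-d-3}N^{-\gamma_0}\bigr).
\]
Take $h=N^{-\gamma}$ and recall that $\gamma_0=(d+4)\gamma$.
\end{proof}

\appendix

\section{The coupling and its stability}\label{s.app}

\subsection{Construction and the discrepancy identity}
Choose $t_0>0$ with $2t_0\sum_zp(z)<1$. For $i\in\Z$, join two sites if there is an arrow between them, open or not, during $(it_0,(i+1)t_0]$. The expected number of self-avoiding paths of length $n$ from a given site is at most $(2t_0\sum_zp(z))^n$. So, almost surely, all components of all these graphs are finite. This remains true if finitely many arrows are added, as in Section~\ref{s.fluct}. Processing the arrows of each component in chronological order defines $\Phi_{s,t}$ for all environments and all initial configurations at once. For fixed $\omega$, the resulting process has generator~\eqref{e.gen}.

An open arrow from $x$ to $y$ replaces $\eta(x)$ and $\eta(y)$ by their minimum and their maximum, respectively. This operation preserves the order between two configurations, and it does not increase the number of sites at which they differ.

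\begin{lemma}\label{l.identity}
For a coupled pair and a summable function $\psi$ on $\Z^d$,
\begin{equation}\label{e.identity}
\frac d{dt}\,\E\sum_x\psi(x)|\zeta_t(x)|=\E\sum_{x,y}G_t(x,y)\bigl(\psi(y)-\psi(x)\bigr)-\E\sum_x\psi(x)R_t(x)
\end{equation}
in the integrated sense. If $\psi$ is also $C^1$ in time, with a fixed finite support, the term $\E\sum_x\partial_t\psi\,|\zeta_t|$ is added on the right. A homogeneous pair satisfies~\eqref{e.dissip}, and $\E\pi^k_{s,t}(x)=k$.
\end{lemma}

\begin{proof}
Consider an open arrow from $x$ to $y$. If $\zeta(x)\zeta(y)=-1$, the two configurations agree at both sites after the arrow, and $\sum\psi|\zeta|$ changes by $-\psi(x)-\psi(y)$. Otherwise they are ordered on $\{x,y\}$, in the same way before and after the arrow. The change is then
\[
\sgn\bigl(\zeta(x)+\zeta(y)\bigr)\bigl[\eta(x)(1-\eta(y))-\xi(x)(1-\xi(y))\bigr]\bigl(\psi(y)-\psi(x)\bigr).
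\]
Given $\omega$, such arrows occur at rate $a(x,y)$. The compensation formula for Poisson processes gives~\eqref{e.identity}, and all sums converge absolutely by~\eqref{e.upper}.

For a homogeneous pair take $\psi=\ind_{\{0\}}$. By shift invariance, $\E\sum_xG_t(x,0)=\E\sum_yG_t(0,y)$, so the first term on the right vanishes. This proves~\eqref{e.dissip}. If one of the two configurations is empty, then $R=0$, and~\eqref{e.dissip} says that the mean density is conserved.
\end{proof}

\subsection{Weighted estimates}
Write $w_N(x):=w(x/N)$, and note that $\sum_xw_N(x)\le CN^d$.

\begin{lemma}\label{l.weight}
For every $x\in\Z^d$,
\[
\sum_zb(z)w_N(x+z)\le Cw_N(x),\qquad\sum_zp(z)|w_N(x+z)-w_N(x)|\le\frac CNw_N(x).
\]
\end{lemma}

\begin{proof}
Let $r:=\frac12(N+|x|)$. If $|z|\le r$, then $w\le Cw_N(x)$ on the segment from $x/N$ to $(x+z)/N$. Hence $w_N(x+z)\le Cw_N(x)$ and $|w_N(x+z)-w_N(x)|\le C|z|w_N(x)/N$. This handles the range $|z|\le r$ in both sums.

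If $|z|>r$, then $b(z)\le CN^{1-d-\beta}w_N(x)$. These terms contribute at most $CN^{1-\beta}w_N(x)$ to the first sum, which proves the first bound. In the same range $p(z)\le Cb(z)/N$, so the remaining part of the second bound follows from the first.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.stab}]
Let $\omega$ and $\omega'$ agree outside a set $\Sigma$ containing at most one site. Let $\eta_t$ and $\eta'_t$ evolve in these two environments with the same arrows, from initial states which are functions of $U$. Put
\[
W(t):=\mathbf E\sum_xw_N(x)|\eta_t(x)-\eta'_t(x)|,
\]
where $\mathbf E$ averages over $U$ and the arrows. Arrows with no endpoint in $\Sigma$ act as in the proof of Lemma~\ref{l.identity}. Since $|G(x,x+z)|\le p(z)(|\zeta(x)|+|\zeta(x+z)|)$ and $p$ is even, Lemma~\ref{l.weight} shows that they contribute at most $CW/N$ to $W'$. An arrow between $y\in\Sigma$ and $y+z$ changes the sum by at most $w_N(y)+w_N(y+z)$. By the same lemma, these arrows contribute at most $Cw_N(y)$. Gronwall's lemma gives
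\begin{equation}\label{e.W}
W(Nt)\le CW(0)+CN\sum_{y\in\Sigma}w_N(y)\qquad(0\le t\le T).
\end{equation}

Since $\ell\le CN$, any $g\ge0$ satisfies $\int w(X)\av g(\lfloor NX\rfloor)\,dX\le CN^{-d}\sum_xw_N(x)g(x)$. Combine this with the definition of $\|f\|$ and the first bound of Lemma~\ref{l.weight}. For any $\eta$ and $\eta'$, with $f[\eta']$ computed in $\omega'$, we find
\begin{multline}\label{e.fW}
\int w(X)\bigl|\av{f[\eta]}-\av{f[\eta']}\bigr|(\lfloor NX\rfloor)\,dX\\
\le CN^{-d}\sum_xw_N(x)\bigl(|\eta(x)-\eta'(x)|+\ind_\Sigma(x)\bigr).
\end{multline}

Assertion (i) follows from~\eqref{e.W} and~\eqref{e.fW} with $\Sigma=\{y\}$ and $W(0)=0$.

For (ii), take $\Sigma=\emptyset$ and note that $W(0)\le CN^d\int w|u_0-u_0'|$. The change in the term $\bar f(u)$ is controlled by~\eqref{e.pdestab} and the Lipschitz continuity of $\bar f$.

For (iii), the value at a site can change only when an arrow touches it. Thus $\Eq|\eta^N_{Nt}(x)-\eta^N_{Ns}(x)|\le CN|t-s|$, and the claim follows from~\eqref{e.fW} and~\eqref{e.bv}.
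\end{proof}

\end{document}
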